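# Closed points in the dual of a two-step nilpotent group: a short proof, without countability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caprace and Carter characterized the closed points in the unitary dual of a second countable two-step nilpotent locally compact group. Their proof combines the Baggett–Kleppner theorem, Poguntke's parametrization of primitive ideals, and the Glimm–Sakai theorem. We give a short direct proof that uses only abelian Fourier analysis, Schur's lemma and the open mapping theorem. A separate argument removes second countability and answers a question they left open.

## 1. Introduction

Representations are unitary, strongly continuous and nonzero. We write $\sigma\prec\rho$ (weak containment) if $\|\sigma(f)\|\le\|\rho(f)\|$ for all $f\in L^1(G)$. Weak equivalence means weak containment in both directions. The class $[\pi]$ of an irreducible representation is closed in the unitary dual $\widehat G$ exactly when every irreducible $\sigma\prec\pi$ is equivalent to $\pi$. A factor $\mathcal M$ is of type I if $p\mathcal Mp=\mathbb Cp$ for some nonzero projection $p\in\mathcal M$. We put $[g,h]=ghg^{-1}h^{-1}$.

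**Theorem.** *Let $G$ be a two-step nilpotent locally compact group with center $Z$, and let $\pi$ be an irreducible representation with central character $\chi$. Define $\omega_\chi\colon G/Z\to\widehat{G/Z}$ by $\omega_\chi(gZ)(hZ)=\chi([g,h])$. The following are equivalent.*

- **(i)** *$[\pi]$ is a closed point of $\widehat G$.*
- **(ii)** *$\omega_\chi$ has closed image and is open onto its image.*
- **(iii)** *Every factor representation with central character $\chi$ is of type I.*
- **(iv)** *Every factor representation weakly equivalent to $\pi$ is of type I.*

*If $G$ is second countable, the openness requirement in (ii) can be omitted.*

### Previous results

Caprace and Carter [CC, Theorems 1.1 and 2.4] proved this theorem, except that they obtained (i)⇒(ii) only for second countable groups. Their proof has four substantial inputs:

1. the theorem of Baggett and Kleppner [BK], which supplies (ii)⇔(iii);
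2. Poguntke's parametrization of the primitive ideal space [Po], based on ideas of Howe and Kaniuth;
3. Glimm's theorem [Gl] and its nonseparable extension by Sakai;
4. the fact that a non-type I factor representation of a second countable group is weakly equivalent to uncountably many inequivalent irreducible representations [BH, Corollary 7.F.4].

For second countable groups there is another route. It uses Green's structure theorem for twisted group algebras of abelian groups [Gr, Proposition 32], which Renault [Re] reproved using groupoids. One also needs Rosenberg's theorem [Ro] that a separable C\*-algebra with only one irreducible representation is an algebra of compact operators.

Whether Rosenberg's theorem holds without separability is Naimark's problem. Akemann and Weaver [AW] found a counterexample under Jensen's diamond principle, and recent preprints give counterexamples in ZFC [Ta, OA]. For the algebras $C^*(\pi)$ arising here, the problem is left open in [CC, Remark 2.5], and with it the general implication (i)⇒(ii).

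### What is new

**A simpler proof (§§2–5).** We prove all of [CC, Theorem 2.4], including its assertions about groups that are not second countable. None of the results above is used. In particular, we prove the Baggett–Kleppner equivalence (ii)⇔(iii) along the way. The proof needs no cocycles, measurable sections, Mackey theory, disintegration theory or structure theory of abelian groups. Its inputs are:

- basic Fourier analysis on locally compact abelian groups: Pontryagin duality for groups, closed subgroups and quotients, Plancherel's theorem, and injectivity of the Fourier transform;
- Schur's lemma;
- in §5 only, the open mapping theorem: a continuous surjective homomorphism of Polish groups is open [BeK, Theorem 1.2.6].

**A stronger theorem (§§6–7).** We prove (i)⇒(ii) for all $G$ and answer the question of [CC, Remark 2.5] affirmatively. These sections are not needed for the theorem of Caprace and Carter.

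### Borrowed ideas

Section 3 is a form of the Stone–von Neumann–Mackey theorem. Bekka [Be] proved that theorem for Heisenberg groups over suitable rings by combining Fell absorption with Plancherel's theorem. We use the same mechanism, arranged to compare two representations directly. The arrangement is modelled on the factorization of the swap gate into three controlled-NOT gates.

Lemma 1(a) is known [CC, Theorem 2.1(iii)]. The test representation in §4 is a multiple of the induced representation in Poguntke's parametrization. Section 6 uses noncommuting asymptotically central sequences, in the spirit of Glimm and McDuff.

## 2. Set-up

Let $H$ be the Hilbert space of $\pi$, and put $b(g,h)=\chi([g,h])$. Since commutators are central, $b$ is a continuous bicharacter, and $b(h,g)=b(g,h)^{-1}$. Set
$$L=\{g\in G: b(g,\cdot)=1\},\qquad A=G/L .$$
Then $L\supseteq Z$, and $A$ is a locally compact abelian group. We regard functions on $A$ as functions on $G$, and use the same letter for an element of $G$ and its image in $A$.

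The continuous homomorphism
$$\omega\colon A\to\widehat A,\qquad \omega(g)=b(g,\cdot),$$
is injective. Its image has trivial annihilator, so it is **dense**. The map $\omega_\chi$ is the composite of the quotient map $G/Z\to A$, the map $\omega$, and the closed embedding $\widehat A\to\widehat{G/Z}$. Therefore:

> $\omega_\chi$ has closed image if and only if $\omega$ is onto. Condition (ii) holds if and only if $\omega$ is an isomorphism of topological groups.

If $Z$ acts by $\chi$ in a representation $\rho$, then
$$\rho(g)\rho(h)\rho(g)^*=b(g,h)\,\rho(h). \tag{1}$$
So $\rho(L)$ commutes with $\rho(G)$. If $\rho$ is a factor representation, $L$ therefore acts by a character $\alpha_\rho$. Put $\alpha=\alpha_\pi$.

**Lemma 1.**

- **(a)** *For each $\psi\in\widehat A$, the irreducible representation $\psi\pi$ is weakly equivalent to $\pi$.*
- **(b)** *If $\sigma\prec\pi$, then $L$ acts by $\alpha$ in $\sigma$.*
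- **(c)** *If $\omega^{-1}(V)$ is relatively compact for some open neighborhood $V$ of $1$ in $\widehat A$, then (ii) holds.*

*Proof.* (a) For $f\in L^1(G)$, the map $\psi\mapsto\pi(\psi f)$ is norm continuous. By (1),
$$\pi(\omega(g)f)=\pi(g)\pi(f)\pi(g)^*. \tag{2}$$
Thus $\|\pi(\psi f)\|=\|\pi(f)\|$ for a dense set of $\psi$, hence for all $\psi$.

(b) For $\ell\in L$ and $f\in L^1(G)$, the function $f(\ell^{-1}\cdot)-\alpha(\ell)f$ is killed by $\pi$, hence by $\sigma$. So $(\sigma(\ell)-\alpha(\ell))\sigma(f)=0$ for all $f$, which gives $\sigma(\ell)=\alpha(\ell)$.

(c) Let $C\supseteq\omega^{-1}(V)$ be compact. Then $\omega(C)$ is closed and contains a dense subset of $V$, so it contains $V$. The dense subgroup $\omega(A)$ is thus open, and equals $\widehat A$. By compactness, $\omega^{-1}$ is continuous on the identity neighborhood $\omega(C)$, so it is continuous. ∎

Part (b) gives **(iii)⇒(iv)**.

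For a Hilbert space $K$, we view $L^2(A,K)=K\otimes L^2(A)$ as the completion of $C_c(A,K)$. It carries the translations and modulations
$$(T_g\xi)(x)=\xi(g^{-1}x),\qquad (M_\psi\xi)(x)=\psi(x)\xi(x),$$
which satisfy $M_\psi T_gM_\psi^*=\psi(g)T_g$.

These operators act irreducibly on $L^2(A)$. Indeed, suppose $\langle M_\psi T_x\xi,\eta\rangle=0$ for all $x$ and $\psi$. Injectivity of the Fourier transform gives $(T_x\xi)\bar\eta=0$ for every $x$. Hence $\|\xi\|^2\|\eta\|^2=\int_A\|(T_x\xi)\bar\eta\|_2^2\,dx=0$.

## 3. Condition (ii) implies (i) and (iii)

**Lemma 2.** *Assume (ii). Let $\rho$ and $\sigma$ be representations in which $L$ acts by the same character, extending $\chi$. Then a multiple of $\rho$ is equivalent to a multiple of $\sigma$.*

*Proof.* We work on $L^2(A,H_\rho\otimes H_\sigma)$. Let $R_g=\rho(g)\otimes1$ and $S_g=1\otimes\sigma(g)$ act pointwise, so that $R$ and $S$ are multiples of $\rho$ and $\sigma$. Write $M_g=M_{\omega(g)}$.

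By (ii) and Plancherel's theorem, a suitable choice of Haar measure makes
$$(F\xi)(y)=\int_A\overline{b(y,x)}\,\xi(x)\,dx$$
unitary. It commutes with $R_g$ and $S_g$, and $FM_gF^*=T_g$.

The operator $\rho(x)^{-1}\otimes\sigma(x)$ depends only on $xL$, because the scalars coming from $L$ cancel. It is strongly continuous in $x$, so
$$(W\xi)(x)=\bigl(\rho(x)^{-1}\otimes\sigma(x)\bigr)\xi(x)$$
defines a unitary. We have
$$WR_gW^*=R_gM_g,\qquad WS_gM_gW^*=S_g,\qquad WR_gT_gW^*=S_gT_g .$$
The first two identities follow from (1). The third follows from
$$\rho(x)^{-1}\rho(g)\rho(g^{-1}x)\otimes\sigma(x)\sigma(g^{-1}x)^{-1}=1\otimes\sigma(g).$$
Successive conjugations now give
$$R_g\xrightarrow{\;W\;}R_gM_g\xrightarrow{\;F\;}R_gT_g\xrightarrow{\;W\;}S_gT_g\xrightarrow{\;F^*\;}S_gM_g\xrightarrow{\;W\;}S_g .$$
So the unitary $WF^*WFW$ intertwines $R$ and $S$. ∎

**(ii)⇒(i).** Let $\sigma\prec\pi$ be irreducible. By Lemmas 1(b) and 2, a multiple of $\sigma$ is equivalent to a multiple of $\pi$. A nonzero matrix entry of this equivalence intertwines $\sigma$ and $\pi$. So $\sigma\cong\pi$ by Schur's lemma.

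**(ii)⇒(iii).** Let $\rho$ be a factor representation with central character $\chi$. Extend the character $\alpha_\rho\bar\alpha$ of $L/Z$ to a character $\theta$ of $G/Z$. Lemma 2 applies to $\rho$ and the irreducible representation $\theta\pi$. Hence $\rho(G)''\cong(\theta\pi)(G)''=B(H)$. ∎

## 4. Condition (iv) implies (ii)

Consider the representation $\tau(g)=\pi(g)T_g$ on $L^2(A,H)$, and let $\mathcal M=\tau(G)''$. We have
$$\tau(g)\,a\,\tau(g)^*=M_{\omega(g)}\,a\,M_{\omega(g)}^*\qquad(a\in\mathcal M), \tag{3}$$
because for a generator $a=\tau(h)$ both sides equal $b(g,h)\tau(h)$.

*The representation $\tau$ is weakly equivalent to $\pi$.* The Fourier transform $\hat\xi(\psi)=\int_A\psi(x)\xi(x)\,dx$ turns $\tau(f)$ into multiplication by the norm continuous function $\psi\mapsto\pi(\psi f)$ on $L^2(\widehat A,H)$. By Lemma 1(a),
$$\|\tau(f)\|=\sup_\psi\|\pi(\psi f)\|=\|\pi(f)\|.$$

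*The algebra $\mathcal M$ is a factor.* A central element $c$ commutes with $\tau(g)$ and with $T_g\in\mathcal M'$, hence with $\pi(g)$. By Schur's lemma, $c=1\otimes c'$ for an operator $c'$ on $L^2(A)$. By (3) and the density of $\omega(A)$, the element $c$ also commutes with every $M_\psi$. Thus $c'$ commutes with all translations and modulations, and is scalar.

Now assume (iv). Choose a nonzero projection $p\in\mathcal M$ with $p\mathcal Mp=\mathbb Cp$, and a unit vector $\xi$ in its range. Since $p\tau(g)\xi=p\tau(g)p\xi$ is a scalar multiple of $\xi$, we have
$$|\langle\tau(g)\xi,\xi\rangle|=\|p\tau(g)\xi\|=\|pM_{\omega(g)}\xi\| .$$
The second equality is (3), applied to $g^{-1}$ and $a=p$.

The left side vanishes at infinity on $A$, as one sees by approximating $\xi$ with compactly supported functions. So the open identity neighborhood
$$V=\{\psi\in\widehat A:\|pM_\psi\xi\|>1/2\}$$
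has relatively compact preimage under $\omega$. Lemma 1(c) gives (ii). ∎

## 5. Condition (i) implies (ii) for second countable groups

If $G$ is second countable, then $H$ is separable. So $A$, $\widehat A$ and the unitary group $\mathrm U(H)$, with the strong topology, are Polish. So is the closed subgroup
$$E=\{(\psi,U)\in\widehat A\times\mathrm U(H):\ U\pi(g)U^*=\psi(g)\pi(g)\text{ for all }g\in G\}.$$
By Schur's lemma, the kernel of the projection $E\to\widehat A$ consists of the scalars. By (i) and Lemma 1(a), this projection is onto. It is therefore open.

Fix $(\psi,U)\in E$. Since $\widehat A$ is abelian, commutators in $E$ are scalar. Thus $(\psi',U')\mapsto[U,U']$ is a continuous character of $E$, trivial on the scalars. It descends to a continuous character of $\widehat A$. By Pontryagin duality, there is $x\in A$ with
$$[U,U']=\psi'(x)\qquad\text{for all }(\psi',U')\in E.$$
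Take $(\psi',U')=(\omega(g),\pi(g))$, which lies in $E$ by (1). We obtain
$$\psi(g)=[U,\pi(g)]=b(g,x)\qquad(g\in G),$$
that is, $\psi=\omega(x^{-1})$. Hence $\omega$ is onto.

By the open mapping theorem, $\omega$ is a topological isomorphism whenever it is onto. This proves (ii), and also the last sentence of the Theorem. ∎

**This completes the proof of [CC, Theorems 1.1 and 2.4].**

## 6. Removing second countability

For a bounded self-adjoint operator $a$, put $m(a)=\sup_{\|\zeta\|=1}\langle a\zeta,\zeta\rangle$. As usual, $|c|^2=c^*c$.

**Lemma 3.** *Let $a$ be self-adjoint, $u$ unitary, and $N\ge1$ an integer. There is $z\in\mathbb T$ such that*
$$m\bigl(a-|1-zu|^2\bigr)\ \ge\ m(a)-N\|uau^*-a\|-2/N .$$

*Proof.* Let $\delta=\|uau^*-a\|$, and let $t$ be the maximum of the left side over $z\in\mathbb T$. For a unit vector $\zeta$, put $\zeta_z=\sum_{j=0}^{N-1}z^ju^j\zeta$. Then $(1-zu)\zeta_z=\zeta-z^Nu^N\zeta$. Integrating against the Haar probability measure of $\mathbb T$ gives
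$$\int\|\zeta_z\|^2dz=N,\qquad\int\|(1-zu)\zeta_z\|^2dz=2,$$
$$\int\langle a\zeta_z,\zeta_z\rangle\,dz=\sum_{j=0}^{N-1}\langle u^{-j}au^j\zeta,\zeta\rangle\ge N\langle a\zeta,\zeta\rangle-N^2\delta .$$
Hence $tN\ge N\langle a\zeta,\zeta\rangle-N^2\delta-2$. Take the supremum over $\zeta$. ∎

*Proof of (i)⇒(ii) for arbitrary $G$.* Suppose that (i) holds and (ii) fails.

**Step 1.** *For each open neighborhood $V$ of $1$ in $\widehat A$, there are $g,h\in G$ with $\omega(g),\omega(h)\in V$ and $\operatorname{Re}b(g,h)<1/2$.*

Otherwise, by density, $\operatorname{Re}\psi(h)\ge1/2$ for all $\psi\in V$ and $h\in\omega^{-1}(V)$. Choose $k\in C_c(V)$ with $k\ge0$ and $\int k=1$. The function $h\mapsto\int k(\psi)\psi(h)\,d\psi$ vanishes at infinity on $A$, by Pontryagin duality and the Riemann–Lebesgue lemma. Its real part is at least $1/2$ on $\omega^{-1}(V)$. That set is therefore relatively compact, and Lemma 1(c) gives (ii), a contradiction.

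**Step 2: two sequences of unitaries.** Let $\mathcal B=C^*(\pi)$ be the norm closure of $\pi(L^1(G))$. It is an ideal in the unital C\*-algebra $\mathcal D$ generated by $\mathcal B$ and $\pi(G)$. For each $a\in\mathcal D$,
$$\|\pi(g)a\pi(g)^*-a\|\to0\quad\text{as }\omega(g)\to1. \tag{4}$$
Indeed, the operators with this property form a C\*-algebra, which contains the generators by (1) and (2).

Choose a positive element $a_0=a_0'\in\mathcal B$ of norm $2$. We construct $g_n,h_n\in G$ and unitaries $u_n\in\mathbb T\pi(g_n)$, $v_n\in\mathbb T\pi(h_n)$ so that, with
$$a_n=a_0-\sum_{j=1}^n|1-u_j|^2,\qquad a_n'=a_0-\sum_{j=1}^n|1-v_j|^2,$$
the following hold for all $n\ge1$:
$$m(a_n)>1,\qquad m(a_n')>1, \tag{5}$$
$$\operatorname{Re}b(g_n,h_n)<1/2,\qquad |b(g_n,h_j)-1|<1/n\quad(j<n). \tag{6}$$

At stage $n$, first choose $N$ large. Then use (4) to choose an open identity neighborhood $V\subseteq\widehat A$ such that $\omega(g)\in V$ implies
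$$N\|\pi(g)a\pi(g)^*-a\|+2/N<m(a)-1\qquad\text{for }a\in\{a_{n-1},a_{n-1}'\}.$$
Shrink $V$ so that $|\psi(h_j)-1|<1/n$ for all $\psi\in V$ and $j<n$. Step 1 provides $g_n,h_n$ with $\omega(g_n),\omega(h_n)\in V$ satisfying (6). Lemma 3, applied to $(a_{n-1},\pi(g_n))$ and to $(a'_{n-1},\pi(h_n))$, provides $u_n,v_n$ satisfying (5).

**Step 3.** *There are unit vectors $\xi,\eta\in H$ with $u_n\xi\to\xi$ and $v_n\eta\to\eta$.*

On the weak\* compact state space of $\mathcal D$, consider
$$\Phi(\varphi)=\inf_n\varphi(a_n)=\varphi(a_0)-\sum_{j\ge1}\varphi(|1-u_j|^2)\in[-\infty,2].$$
This function is affine and upper semicontinuous. The compact sets $\{\varphi:\varphi(a_n)\ge1\}$ decrease, and are nonempty by (5). Hence $\max\Phi\ge1$. The maximizers form a nonempty closed face, so by the Krein–Milman theorem one of them is a pure state $\varphi$.

The GNS representation $\kappa$ of $\varphi$ is irreducible. Since $\varphi(a_0)\ge1$, its restriction to the ideal $\mathcal B$ is nonzero, hence irreducible. This restriction corresponds to an irreducible representation of $G$ weakly contained in $\pi$. By (i), we may assume that $\kappa$ acts on $H$ and that $\kappa(c)=c$ for all $c\in\mathcal B$.

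For $a\in\mathcal D$ and $c\in\mathcal B$ we then have $\kappa(a)c=\kappa(ac)=ac$, so $\kappa(a)=a$. Thus $\varphi$ is the vector state of a unit vector $\xi\in H$. The inequality $\Phi(\varphi)\ge1$ gives $\sum_j\|\xi-u_j\xi\|^2\le1$. The same argument with $(a'_n)$ gives $\eta$.

**Step 4: the contradiction.** Take all limits along a fixed free ultrafilter on $\mathbb N$. For each $x\in G$, the vectors
$$u_n\pi(x)\xi=b(g_n,x)\,\pi(x)u_n\xi$$
converge in norm. Since $\pi(G)\xi$ spans a dense subspace, $u_n$ converges strongly to an isometry $u$. Likewise $v_n$ converges strongly to an isometry $v$. By (1),
$$u_nv_j=b(g_n,h_j)\,v_ju_n .$$
Taking the limit first in $n$ and then in $j$, and using (6), we obtain $uv=vu$.

Now put $j=n$ instead. Multiplication is jointly strongly continuous on bounded sets, so $uv=\beta vu$, where $\beta=\lim b(g_n,h_n)$. Since $vu\ne0$, we get $\beta=1$. But $\operatorname{Re}\beta\le1/2$ by (6). This contradiction completes the proof of the Theorem. ∎

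## 7. Consequences

Condition (i) says that $C^*(\pi)$ has only one irreducible representation up to equivalence. The next statement therefore answers the question of [CC, Remark 2.5].

**Corollary 4.** *Conditions (i)–(iv) hold if and only if $C^*(\pi)$ is the algebra $\mathcal K(H)$ of compact operators.*

*Proof.* The algebra $\mathcal K(H)$ has only one irreducible representation, which gives one direction.

Assume (ii), and let $f\in C_c(G)$. Integrating first over $L$, we can write $\pi(\psi f)\xi=\int_A\psi(x)P(x)\xi\,dx$, where
$$P(gL)=\int_Lf(g\ell)\pi(g\ell)\,d\ell$$
is bounded, strongly continuous and compactly supported on $A$. Apply Plancherel's theorem, substitute $\psi=\omega(g^{-1})$, and use (2). This gives a constant $C_f$ with
$$\int_A\|\pi(f)\pi(g)\xi\|^2\,d(gL)\le C_f\|\xi\|^2\qquad(\xi\in H). \tag{7}$$

Choose a nonzero vector $\eta=\pi(f_0)^*\zeta$ with $f_0\in C_c(G)$ and $\zeta\in H$. By (7) for $f_0$, the quadratic form
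$$Q(\xi)=\int_A|\langle\xi,\pi(g)\eta\rangle|^2\,d(gL)$$
is bounded. It is nonzero and $\pi$-invariant, so Schur's lemma gives $Q=c\|\cdot\|^2$ with $c>0$. For every finite orthonormal family $(e_i)$, Bessel's inequality and (7) give
$$c\sum_i\|\pi(f)^*e_i\|^2=\int_A\sum_i|\langle e_i,\pi(f)\pi(g)\eta\rangle|^2\,d(gL)\le C_f\|\eta\|^2 .$$
So $\pi(f)$ is Hilbert–Schmidt. Thus $C^*(\pi)$ is an irreducible C\*-subalgebra of $\mathcal K(H)$, and hence equals $\mathcal K(H)$. ∎

We also recover the type I criterion of [CC, Corollary 1.2].

**Corollary 5.** *A two-step nilpotent locally compact group $G$ is of type I if and only if $\widehat G$ is a $T_1$ space, if and only if (ii) holds for every $\chi\in\widehat Z$.*

*Proof.* Every $\chi\in\widehat Z$ is the central character of an irreducible representation. Indeed, take one weakly contained in $\operatorname{Ind}_Z^G\chi$ and argue as in Lemma 1(b). So the Theorem shows that the last two conditions are equivalent, and that they hold when $G$ is of type I.

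Conversely, if they hold, Corollary 4 shows that $C^*(G)$ acts by compact operators in every irreducible representation. Any such C\*-algebra is of type I [Di, Theorem 5.5.2]. ∎
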